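\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\spf}{\mathfrak{sp}_4}
\newcommand{\vac}{{|0\rangle}}
\newcommand{\lam}{\lambda}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ch}{ch}

\theoremstyle{plain}
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Proposition]{Remark}
\numberwithin{equation}{section}

\title[An elementary proof of the rationality of $\W_k(\spf,f_{subreg})$]
{An elementary proof of the rationality of the exceptional
$\W$-algebras $\W_k(\spf,f_{subreg})$}
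\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fasquel proved that the subregular $\W$-algebra of $\spf$ is rational at the
admissible levels with denominator $3$ or $4$, and classified its simple
modules. We deduce this theorem, including the lisse property, directly from
the commutation relations of the four generators. The main step is an
inequality for singular vectors in Verma modules, obtained by comparing the
roots of two quartic polynomials. We use neither admissible representations,
nor reduction functors on modules, nor tensor categories.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a simple Lie algebra with dual Coxeter number $h^\vee$, and let
$f\in\g$ be nilpotent. Quantized Drinfeld--Sokolov reduction attaches to them
a family of vertex algebras $\W^k(\g,f)$, $k\in\C$ \cite{KRW03,KW04}. The
simple quotient $\W_k(\g,f)$ is called \emph{exceptional} when
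$k=-h^\vee+p/q$ is admissible and $f$ lies in a certain nilpotent orbit
determined by $q$. Arakawa showed that exceptional $\W$-algebras are lisse
\cite{Ara15a}. Their rationality was conjectured by Kac--Wakimoto \cite{KW08}
and Arakawa. It was first obtained for the Bershadsky--Polyakov algebras
\cite{Ara13}, for principal $f$ \cite{Ara15b}, and for further families
including all those of type $A$ \cite{AvE23}.

For $\g=\spf$ and $f=f_{subreg}$ subregular, the exceptional denominators are
$3$ and $4$, and the conjecture is a theorem of Fasquel \cite{Fas22}. She
obtains a finite list of candidates for the simple modules by Li's twist
\cite{Li97}. That the candidates occur, and that they have no extensions, is
then derived from the results of \cite{Ara11,AvE23} on reduction functors and
on the semisimplicity of the Zhu algebra. These rest on the representation
theory of affine Lie algebras and of finite $\W$-algebras.

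Other proofs have appeared since. Creutzig and Linshaw \cite{CL22} recovered
the rationality for odd $p$ from their trialities and the rationality of
principal $\W$-algebras. McRae \cite{McR21} proved the whole conjecture by
showing, with tensor categories and genus one correlation functions, that a
simple self-dual lisse vertex algebra with semisimple Zhu algebra is rational.
The rigidity step of that argument now has a categorical proof \cite{McR26},
but the application to $\W$-algebras still takes \cite{Ara15a,AvE23} as input.
The classification was extended to type $B_n$ by Fasquel and Nakatsuka
\cite{FN23}, again by reducing admissible representations.

In this article we prove Fasquel's theorem without any of these results. The
algebra $\W^k(\spf,f_{subreg})$ has four generators $J,L,G^+,G^-$. We denote
by $\bL(\xi,\chi)$ its simple module whose highest weight vector has
$(J_0,L_0)$-eigenvalues $(\xi,\chi)$, and by $\psi$ the twist associated with
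$J$ (see Sect.~\ref{sec:verma} and~\ref{sec:twist}).

\begin{MainTheorem}
Let $k=-3+p/q$ with $q\in\{3,4\}$, $(p,q)=1$ and $p\geq q$. Then
$\W_k(\spf,f_{subreg})$ is rational and lisse. Its simple modules are, without
repetition,
\[
\psi^s\,\bL\Bigl(\frac{1-i}{2},\
\frac{i^2+2ij+2j^2-5}{4(k+3)}-\frac{i+2j-3}{2}\Bigr),
\]
where $i,j,s$ are integers with $i,j\geq1$, $i+(q-2)j<p$ and
$0\leq s\leq 5-q$.
\end{MainTheorem}

The proof also shows that the maximal ideal of $\W^k(\spf,f_{subreg})$ is
generated by $(G^+_{-2})^{p-q+1}\vac$.

Let us outline the argument. The action of $G_0^-G_0^+$ on the top of a Verma
module is given by a quartic polynomial with roots $\pm a,\pm b$. We call the
highest weight \emph{small} if $a,b$ are real and $|a|+|b|\leq k+3$. In
Sect.~\ref{sec:verma} we prove that a simple module with small highest weight
never occurs below the top of a Verma module. In Sect.~\ref{sec:twist} we list
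the candidates and check that each has a twist with small highest weight. It
follows that highest weight modules over $\W_k(\spf,f_{subreg})$ are simple,
and the rest of the theorem takes three short computations
(Sect.~\ref{sec:proof}). The general facts that we quote are stated in
Sect.~\ref{sec:va} and~\ref{sec:OPE}.

Several ingredients are borrowed. The OPEs, the involution $\Phi$, the null
vector $(G^+_{-2})^{p-q+1}\vac$ and the method for listing the candidates are
those of \cite{Fas22}, which follows \cite{Ara13}; we reprove what we need.
Formula \eqref{eq:string} is the usual computation in Smith's algebras
\cite{Smi90}. The main new step, Lemma~\ref{lem:key}, plays the role of the
Casimir inequality for integrable modules over Kac--Moody algebras
\cite[Chap.~10]{Kac90}. Its proof is inspired by Kostant's theorem on central
characters in tensor products \cite{Kos75} and by the polynomial interpolation
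behind Mathieu's twisted localization \cite{Mat00}.

\section{Preliminaries on vertex algebras}\label{sec:va}

Let $V=\bigoplus_{n\geq0}V_n$ be a finitely strongly generated conformal
vertex algebra with $V_0=\C\vac$. For $A\in V_\Delta$ we write
$A(z)=\sum A_{(n)}z^{-n-1}=\sum A_nz^{-n-\Delta}$, and we call the mode $A_n$
positive, zero or negative according to $n$. Modules are not assumed to be
graded. A \emph{top vector} of a module is a vector killed by all positive
modes. Zero modes send top vectors to top vectors.

The quotient $R_V=V/\operatorname{span}\{A_{(-2)}B\}$ is a Poisson algebra,
with operations induced by $A_{(-1)}B$ and $A_{(0)}B$. It is generated by the
classes of the strong generators. One calls $V$ \emph{lisse} if
$\dim\operatorname{Specm}R_V=0$, and \emph{rational} if its
$\Z_{\geq0}$-graded modules are completely reducible. Besides contragredient
modules \cite{FHL93} and Li's twist \cite{Li97}, we use three standard facts.

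\begin{itemize}
\item[(V1)] (PBW theorem, \cite[Theorem~3.14.1]{Ara07}.) If $V$ is freely
generated, then the universal module generated by a top vector has a basis
given by the ordered monomials in the negative and zero modes of the
generators.
\item[(V2)] (\cite{Buh02,Miy04}.) If $V$ is lisse, then a finitely generated
module is a direct sum of finite dimensional generalized $L_0$-eigenspaces,
with eigenvalues in finitely many sets $h+\Z_{\geq0}$.
\item[(V3)] For $u\in V$, the vectors $v$ of a module with $u(z)v=0$ form a
submodule. This is immediate from locality.
\end{itemize}

\section{Generators and relations of $\W^k(\spf,f_{subreg})$}\label{sec:OPE}

We write $\W^k=\W^k(\spf,f_{subreg})$, denote its simple quotient by $\W_k$,
and put
\[t=k+3\neq0,\qquad \kappa=k+2.\]
By the structure theory of $\W$-algebras \cite[Theorems~2.1 and~4.1]{KW04},
$\W^k$ is freely generated by a conformal vector $L$ of central charge
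$40-12t-30/t$, a primary field $J$ of conformal weight $1$ with
$[J_m,J_n]=\kappa m\delta_{m+n,0}$, and two fields $G^\pm$ of conformal weight
$2$ and \emph{charge} ($J_0$-eigenvalue) $\pm1$. The structure constants are
continuous in $k$. The centralizer $O(2)$ of the $\mathfrak{sl}_2$-triple acts
on the complex defining $\W^k$. A reflection in $O(2)$ gives an involution
$\Phi$ of $\W^k$ with $\Phi(L)=L$ and $\Phi(J)=-J$, and we may take
$G^-=\Phi(G^+)$.

A nonzero vector of charge $\pm m$ has conformal weight at least $2m$. Hence
\begin{equation}\label{eq:easy}
[J_m,G^\pm_n]=\pm G^\pm_{m+n},\qquad
[L_m,G^\pm_n]=(m-n)G^\pm_{m+n},\qquad [G^\pm_m,G^\pm_n]=0.
\end{equation}
The remaining OPE was found by computer in \cite{Fas22}. It can also be
derived by hand.

\begin{Lemma}\label{lem:OPE}
After multiplying $G^+$ and $G^-$ by a common nonzero scalar, we have
$G^-(z)G^+(w)\sim\sum_{r=0}^3C_r(w)(z-w)^{r-4}$, where
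\begin{align*}
C_0&=-3\kappa^2(\kappa-1)\vac,\qquad C_1=3\kappa(\kappa-1)J,\\
C_2&=t\kappa L-(2\kappa-1)J_{-1}J+\tfrac32\kappa(\kappa-1)\partial J,\\
C_3&=J_{-1}^2J-tJ_{-1}L+\tfrac12\partial C_2
      -\tfrac14\kappa(\kappa-1)\partial^2J.
\end{align*}
\end{Lemma}

\begin{proof}
The vector $C_r=G^-_{2-r}G^+$ has charge $0$ and conformal weight $r\leq3$, so
it lies in the subalgebra generated by $J$ and $L$. By \eqref{eq:easy},
\[J_nC_r=-C_{r-n},\qquad L_nC_r=(n+r-2)C_{r-n}\qquad(n>0).\]
The displayed vectors satisfy these equations. For generic $k$ the subalgebra
is the tensor product of a simple Heisenberg and a simple Virasoro vertex
algebra, so the equations determine $C_1,C_2,C_3$ from $C_0$. Thus the
formulas hold up to a common factor, the coefficient of $J_{-1}^2J$ in $C_3$.
By continuity this is true for every $k\neq-3$.

If that factor were zero, the Poisson structure of
$\operatorname{Specm}R_{\W^k}$ would vanish on the plane $G^+=G^-=0$. But this
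Poisson variety is the four-dimensional Slodowy slice \cite{DK06}. Its Poisson
structure vanishes only at non-regular elements of $\spf$ \cite{GG02}, and
these have codimension $3$.
\end{proof}

The commutator formula now gives
\begin{align}
[G^-_0,G^+_{-2}]&=(C_2)_{(-1)}+(J_{-1}^2J-tJ_{-1}L)_{(0)},\label{eq:H}\\
[G^-_0,G^+_0]&=(C_2)_0+(C_3)_0
 =J_0^3-\bigl(tL_0+\tfrac12\kappa(\kappa-1)\bigr)J_0
 \quad\text{on top vectors.}\label{eq:top}
\end{align}

In the rest of the article $t=p/q$ is as in the Main Theorem. Thus $t>0$,
$2t\notin\Z$, and exactly one of $3t$, $4t$ is an integer, namely $p$.

\section{Singular vectors in Verma modules}\label{sec:verma}

A \emph{weight} is a pair $\lam=(\xi,\chi)$ of eigenvalues of $(J_0,L_0)$. We
also write $\lam=[a,b]=[a,-b]$, where
\begin{equation}\label{eq:ab}
a=\xi-\tfrac12,\qquad a^2+b^2=2t\chi+\kappa(\kappa-1)+\tfrac12,
\end{equation}
and we set
\[P_\lam(s)=\tfrac14(s^2-a^2)(s^2-b^2).\]
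We say that $\lam$ is \emph{small} if $a,b$ are real and $|a|+|b|\leq t$. Both
this property and the number $\chi$ depend only on $P_\lam$.

A \emph{singular vector} is a nonzero top weight vector killed by $G_0^-$. A
\emph{highest weight module} is a module generated by a singular vector. On a
top vector of weight $(s+\frac12,\chi)$, the right side of \eqref{eq:top} acts
by $P_\lam(s+1)-P_\lam(s)$. Since $P_\lam(a)=0$, a singular vector $v$ of
weight $\lam$ satisfies
\begin{equation}\label{eq:string}
\begin{gathered}
G_0^-(G_0^+)^mv=(G_0^+)^{m-1}P_\lam(a+m)v,\\
P_\lam(a+m)=\tfrac m4(2a+m)\bigl((a+m)^2-b^2\bigr).
\end{gathered}
\end{equation}
The same formula holds for any top vector $v$ killed by $G_0^-$, if $a$ and
$b^2$ are read through \eqref{eq:ab} as polynomials in $J_0$ and $L_0$.

Let $\bM(\lam)$ be the Verma module, that is, the universal module generated
by a singular vector $v$ of weight $\lam$, and let $\bL(\lam)$ be its simple
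quotient. Let $\B_n$ be the finite set of ordered monomials in the negative
modes of $J,L,G^\pm$ that raise $L_0$ by $n$. The charge $e(X)$ of $X\in\B_n$
is at most $n$. By (V1), the vectors
\[X(G_0^+)^mv,\qquad X\in\B_n,\quad m,n\geq0,\]
form a basis of $\bM(\lam)$.

\begin{Lemma}\label{lem:key}
If $\bM(\lam)$ contains a singular vector $w$ of small weight $\mu$, then
$P_\lam=P_\mu$.
\end{Lemma}

\begin{proof}
Define two degrees $\deg_+$ and $\deg_-$ on products of modes by
\[\deg_\pm G^\pm_m=0,\qquad\deg_\pm J_m=1,\qquad\deg_\pm L_m=2,\qquad
\deg_\pm G^\mp_m=4.\]
By \eqref{eq:easy} and Lemma~\ref{lem:OPE}, the commutator of two modes is a
sum of terms of smaller degree than their product. So, by reordering, we get
for $X\in\B_n$ and every top vector $v'$
\begin{equation}\label{eq:triangular}
G_0^\pm Xv'=XG_0^\pm v'
+\sum_{Y\in\B_n,\ \deg_\pm Y<\deg_\pm X}Y\,Z^\pm_{Y,X}\,v',
\end{equation}
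where the $Z^\pm_{Y,X}$ are polynomials in the zero modes that do not depend
on $v'$. In particular $G_0^+$ is injective on $\bM(\lam)$.

Let $v_s$ and $w_s$ be the vectors of charge $s+\frac12$ in the sequences
$(G_0^+)^mv$ and $(G_0^+)^mw$. They are defined and nonzero when $s-a$ is a
large integer, which we assume. By \eqref{eq:string},
\[G_0^+v_s=v_{s+1},\quad G_0^-v_s=P_\lam(s)v_{s-1},\quad
G_0^+w_s=w_{s+1},\quad G_0^-w_s=P_\mu(s)w_{s-1}.\]
Thus the $Z^\pm_{Y,X}$ act on the $v_s$ with coefficients polynomial in $s$.
Let $\chi+n$ be the $L_0$-eigenvalue of $w$, and expand
\[w_s=\sum_{X\in\B_n}c_X(s)\,Xv_{s-e(X)}.\]
Apply $G_0^+$. By \eqref{eq:triangular}, $c_X(s+1)-c_X(s)$ is a combination,
with polynomial coefficients, of the $c_Y(s)$ with $\deg_+Y>\deg_+X$. By
descending induction on $\deg_+X$, every $c_X$ is a polynomial. Now choose $X$
with $c=c_X\neq0$ and $\deg_-X$ maximal, put $e=e(X)\leq n$, and apply
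$G_0^-$. Comparing the coefficients of $Xv_{s-1-e}$ gives
\begin{equation}\label{eq:roots}
c(s)\,P_\lam(s-e)=c(s-1)\,P_\mu(s).
\end{equation}

We count roots with multiplicity in \eqref{eq:roots}. The roots of $c(s-1)$
are those of $c(s)$ moved to the right by $1$. As $P_\mu$ has only real roots,
so has $P_\lam$. Moreover, every half-line $[\theta,\infty)$ contains at least
as many roots of $P_\lam(s-e)$ as of $P_\mu(s)$. Let $x\geq y\geq0$ be the two
largest roots of $P_\lam$, and $x'\geq y'\geq0$ those of $P_\mu$. We have shown
that $x'-x\leq n$ and $y'-y\leq n$. Since $x'+y'\leq t$, \eqref{eq:ab} yields
\begin{align*}
2tn&=x'^2+y'^2-x^2-y^2\\
&=2x'(x'-x)+2y'(y'-y)-(x'-x)^2-(y'-y)^2\\
&\leq 2tn-(x'-x)^2-(y'-y)^2.
\end{align*}
Hence $x'=x$ and $y'=y$.
\end{proof}

A standard argument passes from singular vectors to subquotients. Put
$\hgt(\xi,\chi)=\operatorname{Re}(\xi+2\chi)$. The negative modes of the
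generators and $G_0^+$ raise this \emph{height} by positive integers. The
positive modes and $G_0^-$ lower it. The weight spaces of $\bM(\lam)$ below a
given height have finite total dimension, so the multiplicities $[M:\bL(\mu)]$
of simple subquotients are defined and determined by the character, as in
\cite[Chap.~9]{Kac90}. We write $M^\vee$ for the restricted dual of $M$, with
the contragredient action twisted by $\Phi$. On it, $J_n,L_n,G_n^\pm$ act by
the transposes of $J_{-n},L_{-n},G^\mp_{-n}$. Thus $\ch M^\vee=\ch M$ and
$\bL(\lam)^\vee\cong\bL(\lam)$.

\begin{Proposition}\label{prop:small}
If $\mu$ is small and $[\bM(\lam):\bL(\mu)]\neq0$, then $P_\lam=P_\mu$. In
particular, $\lam$ and $\mu$ have the same $L_0$-eigenvalue.
\end{Proposition}

\begin{proof}
We use induction on $\hgt\mu-\hgt\lam$ and may assume $\mu\neq\lam$. Let $R$
be the maximal proper submodule of $\bM(\lam)$. Suppose that some $\nu$ with
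$[R:\bL(\nu)]\neq0$ and $\hgt\nu<\hgt\mu$ satisfies
$[\bM(\nu):\bL(\mu)]\neq0$. By induction $P_\nu=P_\mu$. Then $\nu$ is small,
and by induction again $P_\lam=P_\nu$.

Suppose there is no such $\nu$. Let $K\subset R^\vee$ be the submodule
generated by the weight spaces of height less than $\hgt\mu$. It has a finite
filtration whose quotients are highest weight modules, with highest weights
$\nu$ such that $[R:\bL(\nu)]\neq0$ and $\hgt\nu<\hgt\mu$. So
$[K:\bL(\mu)]=0$. The submodule $K^\perp\subset R$ has character
$\ch R-\ch K$. It therefore contains a nonzero vector of weight $\mu$, and
none of smaller height. This vector is singular, and Lemma~\ref{lem:key}
applies.
\end{proof}

\section{The twist $\psi$ and its action on highest weights}\label{sec:twist}

For a $\W^k$-module $M$, Li's twist $\psi M$ is the same space, on which
$J_n$, $L_n$, $G_n^\pm$ act by
\[J_n-\kappa\delta_{n,0},\qquad L_n-J_n+\tfrac\kappa2\delta_{n,0},\qquad
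G^\pm_{n\mp1}.\]
This defines an invertible functor on the modules over any quotient of $\W^k$
\cite{Li97}.

Let $\lam=[a,b]$. The roots of the cubic $P_\lam(a+m)/m$ are
\begin{equation}\label{eq:three}
-2a,\qquad b-a,\qquad -b-a.
\end{equation}
By \eqref{eq:string}, a power of $G_0^+$ kills the highest weight vector $v$
of $\bL(\lam)$ if and only if one of these numbers is a positive integer.
Assume this, and let $d=d(\lam)$ be the least such integer. Then
$(G_0^+)^dv=0$, and $(G_0^+)^{d-1}v\neq0$ is a singular vector of
$\psi\bL(\lam)$. Its weight is $(\xi+d-t,\ \chi-a-d+t/2)$, which we denote by
$\psi\lam$. So $\psi\bL(\lam)\cong\bL(\psi\lam)$, and $\psi$ is injective on
the weights where it is defined. For a suitable sign of $b$, \eqref{eq:ab}
shows that $\psi$ makes one of two moves:
\[
\text{(A)}\quad d=-2a,\ \ [a,b]\mapsto[-a-t,b];\qquad\quad
\text{(B)}\quad d=b-a,\ \ [a,b]\mapsto[b-t,a].
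\]

For integers $i,j\geq1$ put $y=i/2$, $x=j+i/2$ and
\[\lam_{i,j}=[-y,x-t],\qquad l=p-i-(q-2)j.\]
The weight $\lam_{i,j}$ is the one displayed in the Main Theorem. Its first
twists are as follows.
\begin{equation}\label{eq:table}
\begin{array}{r@{\;}l|ccc}
 & & -2a & b-a & -b-a\\ \hline
\lam_{i,j}&=[-y,\,x-t] & i & i+j-t & t-j\\
\psi\lam_{i,j}&=[y-t,\,x-t] & 2t-i & j & 2t-i-j\\
\psi^2\lam_{i,j}&=[x-2t,\,y-t] & 4t-i-2j & t-j & 3t-i-j
\end{array}
\end{equation}
Each row contains exactly one integer: $i$, $j$ and $l$ respectively. If
$l\geq1$, we find
\begin{equation}\label{eq:period}
\psi^3\lam_{i,j}=[-y,x-2t]=\lam_{i,l}\quad(q=3),\qquad\quad
\psi^2\lam_{i,j}=\lam_{l,j}\quad(q=4).
\end{equation}
Hence $\psi$ permutes the finite set
\[\Lambda=\{\psi^s\lam_{i,j}\;:\;i,j,l\geq1,\ 0\leq s\leq5-q\}.\]
The listed weights are distinct. Indeed, $-2a\equiv2st\pmod\Z$ determines $s$.
Also $\lam_{i,j}$ determines $y$ and $|x-t|$, hence $x$, because
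$x\in y+\Z$ and $2t\notin\Z$.

\begin{Lemma}\label{lem:list}
If $\psi^s\lam$ is defined for all $s\geq0$, then $\lam\in\Lambda$.
\end{Lemma}

\begin{proof}
Congruences are modulo $\Z$. Suppose that two moves (B) are made in a row,
starting from $[a,b]$. Then $b\equiv a$ and $b-t\equiv\pm a$, so $2a\equiv t$.
A third move (B) would likewise give $2(b-t)\equiv t$, whence $2t\equiv0$,
which is false. So a move (A) occurs.

Since $\psi$ is injective and permutes $\Lambda$, we may replace $\lam$ by a
twist and assume that the first move is (A). Then $\lam=[-y,b]$ with $i=2y$ a
positive integer, and $\psi\lam=[y-t,b]$. As $2t-i\notin\Z$, the second move
is (B). So we can take $b=x-t$ with $j=x-y$ a positive integer, that is,
$\lam=\lam_{i,j}$. The third move exists, so $l\geq1$ by \eqref{eq:table}.
\end{proof}

\begin{Lemma}\label{lem:orbit}
Every $\psi$-orbit in $\Lambda$ contains a small weight.
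\end{Lemma}

\begin{proof}
A weight in \eqref{eq:table} is small when the last two entries of its row lie
in $[-t,t]$. So $\lam_{i,j}$ is small if $i+j\leq2t$. For $q=4$ we have
$(i+j)+(l+j)=4t$, so $\lam_{i,j}$ or $\lam_{l,j}$ is small. Let $q=3$ and
$i+j>2t$. If $j\geq t$, then $i+l\leq2t$ and $\lam_{i,l}$ is small. If $j<t$,
then $\psi\lam_{i,j}$ is small, because $i+j<3t$. We conclude by
\eqref{eq:period}.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

Put
\[N=p-q+1,\qquad u=(G^+_{-2})^N\vac\in\W^k,\qquad u(z)=G^+(z)^N.\]
The vacuum has weight $\lam_{1,1}$. In $\psi^2\W^k$ it is a singular vector of
weight $\psi^2\lam_{1,1}$, and $d(\psi^2\lam_{1,1})=N$. By \eqref{eq:string},
$u$ is a singular vector of $\psi^2\W^k$ as well. Therefore $u$ vanishes in
$\W_k$, and
\begin{equation}\label{eq:u}
G^-_nu=0\qquad(n\geq2).
\end{equation}
Let $V$ be the quotient of $\W^k$ by the ideal generated by $u$.

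\begin{Proposition}\label{prop:simple}
Every highest weight $V$-module is simple, and its highest weight lies in
$\Lambda$. In particular $V=\W_k$.
\end{Proposition}

\begin{proof}
Let $M$ be a $V$-module generated by a singular vector $v$ of weight $\lam$.
The coefficient of $z^{-2N}$ in $u(z)v=0$ is $(G_0^+)^Nv$, so $\psi\lam$ is
defined. The same applies to all the $V$-modules $\psi^s\bL(\lam)$. Hence
$\lam\in\Lambda$ by Lemma~\ref{lem:list}.

Let $d=d(\lam)$. By \eqref{eq:table}, $P_\lam(a+m)\neq0$ for all positive
integers $m\neq d$. So \eqref{eq:string} and $(G_0^+)^Nv=0$ imply that
$(G_0^+)^dv=0$, and that each $(G_0^+)^mv$ with $m<d$ generates $M$. Thus the
maximal proper submodule $R$ of $M$ meets the lowest $L_0$-eigenspace
trivially, and $\psi M$ is again a highest weight module. By induction, the
same holds for $\psi^sR\subset\psi^sM$ for every $s\geq0$.

If $R\neq0$, it contains a singular vector, so it has a subquotient $\bL(\mu)$
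with $\mu\in\Lambda$. By Lemma~\ref{lem:orbit}, $\psi^s\mu$ is small for some
$s\geq0$. Then $\bL(\psi^s\mu)$ is a subquotient of $\psi^sR$, so the
$L_0$-eigenvalue of $\psi^s\mu$ is not the lowest one of $\psi^sM$. This
contradicts Proposition~\ref{prop:small}. The last assertion is the case
$M=V$.
\end{proof}

\begin{Proposition}\label{prop:exist}
For every $\lam\in\Lambda$, $\bL(\lam)$ is a $\W_k$-module.
\end{Proposition}

\begin{proof}
After a twist we may assume $\lam=\lam_{i,j}=(\xi,\chi)$. Let $v$ be the
highest weight vector. By (V3) and Proposition~\ref{prop:simple}, it suffices
to show that $u(z)v=0$. Suppose not, and let $w\neq0$ be the coefficient of
the lowest power of $z$ in $u(z)v$. It has charge $\xi+N$.

For $r=0,1,2$, let $K_r\subset\bL(\lam)$ be the space of vectors killed by
\[J_n,\quad L_n,\quad G^+_{n-r},\quad G^-_{n+2}\qquad\text{for all }n>0.\]
By \eqref{eq:easy} and \eqref{eq:u},
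\begin{gather*}
[J_n,u(z)]=Nz^nu(z),\qquad
[L_n,u(z)]=z^n\bigl(z\partial_z+2N(n+1)\bigr)u(z),\\
[G^+_n,u(z)]=0,\qquad
[G^-_{n+2}-3zG^-_{n+1}+3z^2G^-_{n}-z^3G^-_{n-1},u(z)]=0.
\end{gather*}
Applying these to $v$ for $n>0$ and taking lowest coefficients gives
$w\in K_0$.

Let $r\in\{0,1\}$. The operator $G^+_{-r}$ preserves $K_r$, by \eqref{eq:easy}
and because $[G^-_{n+2},G^+_{-r}]$ is a combination of positive modes of
fields built from $J$ and $L$. It is locally nilpotent: it raises the charge
and preserves the $L_0$-eigenspaces of $\psi^r\bL(\lam)$, which are finite
dimensional since the lowest one is. Its kernel in $K_r$ is $K_{r+1}$. So,
applying suitable powers of $G_0^+$ and then of $G^+_{-1}$ to $w$, we obtain a
nonzero vector of $K_2$ of charge at least $\xi+N$.

But $K_2$ is the space of top vectors of the simple module $\psi^2\bL(\lam)$.
It is spanned by the vectors $(G^+_{-2})^m(G^+_{-1})^{j-1}(G^+_0)^{i-1}v$ with
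$m<l$. Their charges in $\bL(\lam)$ are at most
$\xi+i+j+l-3\leq\xi+p-q<\xi+N$, a contradiction.
\end{proof}

\begin{Proposition}\label{prop:lisse}
The vertex algebra $\W_k$ is lisse.
\end{Proposition}

\begin{proof}
View a point of $\operatorname{Specm}R_{\W_k}$ as a linear form $\phi$ on
$\W_k$, and put $\alpha=\phi(J)$, $\beta=\phi(L)$. Since $u=\Phi(u)=0$ in
$\W_k$, the classes of $G^\pm$ are nilpotent, so $\phi(G^\pm)=0$. We must show
that $\alpha=\beta=0$.

The nilradical is stable under derivations and $\{J,L\}=0$, so $\phi$ kills
all Poisson brackets. Hence $\phi A_{(n)}=0$ for $n=0$ and for $n\leq-2$,
while $\phi A_{(-1)}=\phi(A)\phi$. In particular
\begin{equation}\label{eq:branches}
0=\phi(G^-_{(0)}G^+)=\phi(C_3)=\alpha(\alpha^2-t\beta).
\end{equation}
Set $\phi_m=\phi\circ(G_0^-)^m$. As $\phi G^-_n=0$ for $n<0$, the relations
\eqref{eq:easy} give
\[\phi_mJ_0=m\phi_m,\qquad\phi_mJ_{-1}=\alpha\phi_m,\qquad
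\phi_mL_{-2}=\beta\phi_m,\]
and $\phi_m$ composed with any other negative mode of $J$ or $L$ is zero.
Expand the normally ordered products in \eqref{eq:H}. The only terms that
survive composition with $\phi_m$ are
$t\kappa L_{-2}-(2\kappa-1)J_{-1}^2+(3J_{-1}^2-tL_{-2})J_0$. Thus
\[\phi_m[G_0^-,G^+_{-2}]=(D+mD')\phi_m,\qquad
D=t\kappa\beta-(2\kappa-1)\alpha^2,\quad D'=3\alpha^2-t\beta.\]
Summing, we get $\phi_mG^+_{-2}=m\bigl(D+\frac{m-1}2D'\bigr)\phi_{m-1}$, and
therefore
\[0=\phi_N(u)=N!\prod_{m=1}^N\Bigl(D+\frac{m-1}2D'\Bigr).\]
By \eqref{eq:branches}, either $\alpha=0$ and the $m$-th factor is
$t\beta(\kappa-\frac{m-1}2)$, or $t\beta=\alpha^2$ and it is
$\alpha^2(m-\kappa)$. Since $2\kappa\notin\Z$, we get $\alpha=\beta=0$ in both
cases.
\end{proof}

\begin{Proposition}\label{prop:ext}
For $\lam,\mu\in\Lambda$, every exact sequence of $\W_k$-modules
\[0\longrightarrow\bL(\mu)\longrightarrow M\longrightarrow\bL(\lam)
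\longrightarrow0\]
splits.
\end{Proposition}

\begin{proof}
The module $M$ is a direct sum of finite dimensional generalized weight
spaces. Replacing $M$ by $M^\vee$ if necessary, we assume
$\hgt\lam\leq\hgt\mu$. Then the generalized weight space $E$ of weight $\lam$
consists of top vectors killed by $G_0^-$. It suffices to show that $J_0$ and
$L_0$ are scalars on $E$. Indeed, a lift to $E$ of the highest weight vector
of $\bL(\lam)$ is then singular, and it generates a simple submodule by
Proposition~\ref{prop:simple}. If $\lam\neq\mu$, then $\dim E=1$ and we are
done.

Let $\lam=\mu$ and $d=d(\lam)$. Then $E$ generates $M$, $(G_0^+)^dE=0$, and
$(G_0^+)^{d-1}$ is injective on $E$. The operator form of \eqref{eq:string}
gives
\[(2a+d)\bigl((a+d)^2-b^2\bigr)E=0.\]
Only one of the numbers \eqref{eq:three} equals $d$, so one of the two factors
is invertible on $E$ and the other is zero on $E$. After a twist we may assume
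$\lam=\lam_{i,j}$. By \eqref{eq:table} the first factor is then zero. So $J_0$
is a scalar on $E$, and is semisimple on $M$. Now apply the same reasoning to
$\psi M$. This time the second factor is zero, and it is the sum of $-2tL_0$
and a polynomial in $J_0$. So $L_0$ is semisimple on $\psi M$, hence on $M$.
\end{proof}

\begin{proof}[End of the proof of the Main Theorem]
Let $M$ be a finitely generated $\W_k$-module. By Proposition~\ref{prop:lisse}
and (V2), every nonzero subquotient of $M$ contains a singular vector: take a
weight vector with $\operatorname{Re}\chi$ minimal, and then with
$\operatorname{Re}\xi$ minimal. Its weight lies in $\Lambda$ by
Proposition~\ref{prop:simple}. The generalized weight spaces of $M$ with
weights in $\Lambda$ have finite total dimension. So $M$ has finite length,
with composition factors $\bL(\lam)$, $\lam\in\Lambda$, and it is semisimple
by Proposition~\ref{prop:ext}.

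Every $\W_k$-module is the sum of its finitely generated submodules, so it is
a direct sum of modules $\bL(\lam)$ with $\lam\in\Lambda$. In particular
$\W_k$ is rational. All these $\bL(\lam)$ are $\W_k$-modules by
Proposition~\ref{prop:exist}, and we saw in Sect.~\ref{sec:twist} that the
list has no repetition.
\end{proof}

\begin{Remark}
There are $3(p-1)(p-2)/2$ simple modules for $q=3$, and $(p-1)(p-3)/2$ for
$q=4$. Let $L^{(s)}_{i,j}$ be the module denoted by
$L(\xi^{(s)}_{i,j},\chi^{(s)}_{i,j})$ in \cite{Fas22}. For $q=3$, the three
rows of \eqref{eq:table} are the highest weights of $L^{(1)}_{i,j}$,
$L^{(3)}_{j,l}$ and $L^{(2)}_{l,i}$. For $q=4$, the first two rows are those
of $L^{(1')}_{i,j}$ and $L^{(2')}_{j,l}$. So the two classifications agree.
\end{Remark}

\end{document}
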